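\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hmargin=3cm,vmargin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\n}[1]{\left\Vert #1\right\Vert}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The hyperbolic de Rham theorem]{A short proof of the hyperbolic de Rham decomposition theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
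Chitour, Godoy Molina and Kokkonen proved that a complete simply connected Riemannian manifold has reducible hyperbolic rolling holonomy exactly when it is a warped product of one of two special types. We give a short and self-contained proof. Its main step shows that an invariant spacelike subspace is fixed pointwise, by applying the second Bianchi identity to one explicit, globally defined vector field. The warped product is then obtained from a gradient flow.
\end{abstract}

\maketitle

\section{Introduction}

Holonomy, as \'E.~Cartan presented it in~\cite{cartan}, records the displacement produced when a Riemannian manifold is developed onto Euclidean space along a loop. In mechanical terms, the manifold rolls on $\R^n$ without slipping or spinning. One may also let an $n$-manifold $(M,g)$ roll on the space form of curvature $c\neq0$. Chitour and Kokkonen~\cite{CK} showed that the displacements then form the holonomy group $\mcH^c$ of a metric connection $\nabla^c$ on $TM\oplus\R$, and that this group decides whether the rolling system is controllable.

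For $c<0$ the fiber metric is Lorentzian, and the counterpart of de Rham's theorem is due to Chitour, Godoy Molina and Kokkonen~\cite{CGK}. With the normalization $c=-1$, it says that a complete simply connected $(M,g)$ has reducible $\mcH^{-1}$ precisely when it is one of the warped products
\begin{description}
\item[{\rm (WP1)}] $(\R\times M_1,\ \diff s^2\oplus_{e^{-s}}g_1)$,
\item[{\rm (WP2)}] $(\HH^k\times M_1,\ \mathbf{g}_{k;-1}\oplus_{\cosh d}g_1)$, with $1\le k\le n$,
\end{description}
where $d$ is the distance from a point of $\HH^k$. The proof in~\cite{CGK} goes through a local classification. It studies four distributions, two of which change rank along a submanifold, applies Hiepko's criterion~\cite{hiepko} to their leaves, and uses Jacobi fields to treat the singular submanifold.

The purpose of this paper is to give a direct proof. We show that a reducible $\mcH^{-1}$ always fixes a non-zero spacelike or lightlike vector. Such a vector amounts to a solution of $\Hess f=fg$ without critical points, whose gradient lines split $M$. The only real issue is to prove that a spacelike parallel subbundle $W\subset TM\oplus\R$ is flat. If $\sigma$ is the component of $(0,1)$ in $W$ and $\Omega$ is the curvature of $W$, we write down a vector field $Z$, smooth on all of $M$, such that
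\[
\n{Z}\le\n{\sigma},\qquad \nabla^{-1}_Z\sigma=\sigma,\qquad \nabla^{-1}_Z\Omega=-2\Omega .
\]
The backward trajectories of $Z$ have finite length, while $\n{\Omega}$ is multiplied by $e^{2t}$ along them. Completeness therefore forces $\Omega=0$.

Several of the ideas come from the study of cones, since $\nabla^{-1}$ is the restriction to $\{r=1\}$ of the Levi-Civita connection of the cone $-\diff r^2+r^2g$. Proving flatness by showing that curvature would otherwise blow up at finite distance goes back to Gallot's theorem on Riemannian cones~\cite{gallot}. The work closest to ours is that of Alekseevsky, Cort\'es, Galaev and Leistner~\cite{ACGL}, who extended Gallot's method to indefinite metrics; see also~\cite{mounoud,leistner}. For a complete base with decomposable cone, they describe the components of an open dense subset as spaces of constant curvature or doubly warped products with a factor of constant curvature. They also settle the case of an invariant lightlike line, in which we claim no novelty. The passage from a solution of $\Hess f=fg$ to a warped product is classical, see Tashiro~\cite{tashiro} and Kanai~\cite{kanai}; its version for parallel vector fields on cones is a theorem of Leistner~\cite{leistner}.

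Our contribution is the form of the flatness argument. The cone method requires solving the geodesic equations of an incomplete metric and controlling the domains of the solutions. The field $Z$ lives on the complete manifold $M$ itself, and its zeros need no separate treatment. As a result we use no cone, geodesic, integrability theorem or exceptional set. We reprove everything we need beyond the standard curvature identities, the Hopf--Rinow theorem and the basic properties of holonomy~\cite{KN}. The local classification of~\cite{CGK} is not needed, and we do not discuss it.

The paper is organized as follows. Section~\ref{sec:notations} describes the rolling connection, its parallel sections and its curvature. Section~\ref{sec:warped} explains how a parallel section produces a warped product. The theorem, its consequence for controllability and their proofs occupy Section~\ref{sec:main}.

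\section{Notations and previous results}\label{sec:notations}

Manifolds are smooth and connected. We write $\nabla$ for the Levi-Civita connection of $(M,g)$ and for the gradient, $R$ for the curvature tensor, and $n=\dim M$. The letters $X,Y,T$ denote tangent vectors or vector fields.

\subsection{Space forms}

We take for $(\HH^k,\mathbf{g}_{k;-1})$ the hyperboloid
\[
y_1^2+\dots+y_k^2-y_{k+1}^2=-1,\qquad y_{k+1}>0,
\]
in Minkowski space. As $\HH^k$ is homogeneous, we may always measure the distance $d$ from $(0,\dots,0,1)$, so that $\cosh d=y_{k+1}$. For $c<0$, the space form $(\FF^k_c,\mathbf{g}_{k;c})$ is $\HH^k$ with its metric divided by $-c$.

\subsection{The rolling connection}\label{sec:connection}

For $c<0$, the bundle $E=TM\oplus\R$ carries the \emph{rolling connection} of~\cite{CK} and a parallel Lorentzian metric:
\begin{align*}
\nabla^c_X(Y,r)&=\big(\nabla_XY+rX,\ X(r)-c\,g(X,Y)\big),\\
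h_c\big((X,r),(Y,r')\big)&=g(X,Y)+c^{-1}rr'.
\end{align*}
The holonomy group $\mcH^c$ of $\nabla^c$ is \emph{reducible} if it preserves a subspace of a fiber $E|_x$ other than $\{0\}$ and $E|_x$. By parallel transport, invariant subspaces correspond to parallel subbundles of $E$, and fixed vectors to parallel sections. A subspace is \emph{spacelike} if $h_c$ is positive definite on it.

The connection $\nabla^c$ of $g$ is the connection $\nabla^{-1}$ of $-cg$, and the two fiber metrics differ by the factor $-c>0$. It will therefore be enough to work with $D:=\nabla^{-1}$ and $h:=h_{-1}$. Identify $X$ with $(X,0)$ and put $\eta=(0,1)$. Then $h(\eta,\eta)=-1$, $\eta^\perp=TM$, and
\begin{equation}\label{eq:D}
D_XY=\nabla_XY+g(X,Y)\eta,\qquad D_X\eta=X.
\end{equation}

\subsection{Parallel sections and curvature}

By~\eqref{eq:D},
\[
D_X(Y-f\eta)=(\nabla_XY-fX)+\big(g(X,Y)-X(f)\big)\eta .
\]
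The parallel sections of $E$ are thus exactly the sections
\begin{equation}\label{eq:parallel}
\xi_f=\nabla f-f\eta\qquad\text{with}\qquad\Hess f=fg .
\end{equation}
Note that $h(\xi_f,\xi_f)=\n{\nabla f}^2-f^2$.

Again by~\eqref{eq:D}, the curvature $K$ of $D$ is
\[
K(X,Y)\eta=0,\qquad K(X,Y)T=R(X,Y)T+g(Y,T)X-g(X,T)Y .
\]
We define $K(A,B)$ for all $A,B\in E|_x$ by setting $K(\eta,\cdot)=K(\cdot,\eta)=0$. The form $h(K(\cdot,\cdot)\cdot,\cdot)$ is then the pull-back, under the projection $E\to TM$, of an algebraic curvature tensor on $TM$. In particular it has the pair symmetry and satisfies the first Bianchi identity on $E$. Each $K(A,B)$ is a curvature operator of $D$, so it preserves every parallel subbundle.

\section{Warped products}\label{sec:warped}

\subsection{Definitions}

\begin{definition}
Given Riemannian manifolds $(N,g_N)$, $(M_1,g_1)$ and a smooth function $w>0$ on $N$, the \emph{warped product} is $N\times M_1$ with the metric $g_N\oplus_wg_1:=g_N+w^2g_1$. We allow $M_1$ to be a point.
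\end{definition}

If $f$ is a function on $N$, its gradient in the warped product is the lift of its gradient in $N$. Since $2\Hess f$ is the Lie derivative of the metric along $\nabla f$, we get
\begin{equation}\label{eq:hess}
\Hess f=\Hess^Nf+w\,\diff w(\nabla f)\,g_1 .
\end{equation}

\subsection{Detecting warped products}

The next lemma is well known~\cite{tashiro,kanai,leistner}. We include the usual proof.

\begin{lemma}\label{le:split}
Let $(M,g)$ be complete and simply connected, and let $\xi_f\ne0$ be a parallel section with $\varepsilon:=h(\xi_f,\xi_f)\in\{0,1\}$. Then $(M,g)$ is isometric to $(\R\times M_1,\diff s^2\oplus_wg_1)$, with $(M_1,g_1)$ complete and simply connected. Here $w=e^{-s}$ if $\varepsilon=0$, while $w=\cosh s$ and $f=\sinh s$ if $\varepsilon=1$.
\end{lemma}

\begin{proof}
If $\varepsilon=0$, a zero of $f$ would be a zero of $\xi_f$, so we may assume $f>0$. Define a smooth function $s$ on $M$ by $f=\varphi(s)$, where $\varphi=\exp$ if $\varepsilon=0$ and $\varphi=\sinh$ if $\varepsilon=1$. Since $\varphi'^2=\varphi^2+\varepsilon$ and $\varphi''=\varphi$, the equations $\n{\nabla f}^2=f^2+\varepsilon$ and $\Hess f=fg$ become
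\[
\n{\nabla s}=1,\qquad \Hess s=\frac{\varphi''(s)}{\varphi'(s)}\,(g-\diff s^2).
\]
By completeness $\nabla s$ has a global flow $\Phi_t$, and $s\circ\Phi_t=s+t$. Hence $(t,y)\mapsto\Phi_t(y)$ is a diffeomorphism from $\R\times M_1$ onto $M$, where $M_1=s^{-1}(0)$. The hypersurface $M_1$ is closed and is a deformation retract of $M$. So it is complete for the induced metric $g_1$, connected and simply connected.

In this product $\partial_s=\nabla s$, so $g=\diff s^2+g^{(s)}$ for a family of metrics $g^{(s)}$ on $M_1$, and
\[
\partial_sg^{(s)}=2\Hess s=2\,\frac{\varphi''(s)}{\varphi'(s)}\,g^{(s)} .
\]
As $\varphi'(0)=1$, this gives $g^{(s)}=\varphi'(s)^2g_1$. When $\varepsilon=0$, replace $s$ by $-s$.
\end{proof}

For $\varepsilon=1$ this is (WP2) with $k=1$, which suffices for the equivalence proved in~\cite{CGK}. The following complement is used only to prescribe the value of $k$.

\begin{lemma}\label{le:k}
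If $(M,g)$ is complete and simply connected and $E$ has parallel sections $\xi_{f_1},\dots,\xi_{f_k}$ with $h(\xi_{f_i},\xi_{f_j})=\delta_{ij}$, then $(M,g)$ has the form {\rm (WP2)} for this $k$, with $(M_1,g_1)$ complete and simply connected.
\end{lemma}

\begin{proof}
Lemma~\ref{le:split} applied to $f_k$ gives $g=\diff s^2\oplus_{\cosh s}g_N$ on $\R\times N$, where $N=f_k^{-1}(0)$. This settles $k=1$, so let $k\ge2$. Along $N$ we have $\Hess f_k=0$, so $N$ is totally geodesic. For $i<k$ we also have $g(\nabla f_i,\nabla f_k)=f_if_k=0$ along $N$, so $\nabla f_i$ is tangent to $N$. The restrictions of $f_1,\dots,f_{k-1}$ therefore satisfy the hypothesis on $N$. By induction $N=\HH^{k-1}\times M_1$ and
\[
g=\diff s^2+\cosh^2(s)\,\mathbf{g}_{k-1;-1}+(y_k\cosh s)^2g_1 .
\]
The map $(s,y)\mapsto(\sinh s,\,y\cosh s)$ is an isometry from $(\R\times\HH^{k-1},\diff s^2\oplus_{\cosh s}\mathbf{g}_{k-1;-1})$ onto $\HH^k$. Its last coordinate $y_k\cosh s$ is $\cosh d$.
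\end{proof}

\section{Presentation of the main results}\label{sec:main}

We can now state the theorem of~\cite{CGK}, together with a description of the invariant subspaces responsible for each case.

\begin{theorem}\label{th:main}
Let $c<0$ and let $(M,g)$ be a complete simply connected Riemannian manifold of dimension $n\ge2$. Then $\mcH^c$ is reducible if and only if, for some complete simply connected $(M_1,g_1)$, the manifold $(M,g)$ is isometric to one of
\begin{description}
\item[{\rm (WP1)}] $(\R\times M_1,\ \diff s^2\oplus_{e^{-\sqrt{-c}\,s}}g_1)$,
\item[{\rm (WP2)}] $(\FF^k_c\times M_1,\ \mathbf{g}_{k;c}\oplus_{\cosh(\sqrt{-c}\,d)}g_1)$, where $1\le k\le n$ and $d$ is the distance from a point of $\FF^k_c$.
\end{description}
More precisely, an invariant lightlike line yields {\rm (WP1)}, and an invariant spacelike subspace of dimension $k\geq1$ yields {\rm (WP2)} with that $k$. In both cases $\mcH^c$ fixes the subspace pointwise.
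\end{theorem}

As in~\cite{CGK}, the controllability criterion follows.

\begin{corollary}
For $(M,g)$ as above and oriented, the system of $M$ rolling on $\HH^n$ is completely controllable exactly when $(M,g)$ has neither of the forms {\rm (WP1)}, {\rm (WP2)} with $c=-1$.
\end{corollary}

\begin{proof}
By~\cite{CK}, complete controllability is equivalent to $\mcH^{-1}=\SO_0(n,1)$. By~\cite{berger,dSO}, a connected Lie subgroup of $\SO(n,1)$ is irreducible on $\R^{n,1}$ if and only if it is $\SO_0(n,1)$. The group $\mcH^{-1}$ is connected because $M$ is simply connected, so Theorem~\ref{th:main} applies.
\end{proof}

\begin{remark}
The general statement in~\cite{CGK} prints the warping function of (WP1) as $e^{cs}$. This agrees with ours for $c=-1$, the case treated in the proof there, but rescaling gives $e^{-\sqrt{-c}\,s}$. The correction is necessary. Both forms in Theorem~\ref{th:main} contain planes of sectional curvature $c$, whereas $\R\times\R^{n-1}$ warped by $e^{cs}$ has constant curvature $-c^2$.
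\end{remark}

\subsection{Proof of the main result}

Passing from $g$ to $-cg$ multiplies $s$ and $d$ by $\sqrt{-c}$. In view of Subsection~\ref{sec:connection}, we may thus take $c=-1$. The proof rests on two propositions.

\begin{proposition}\label{pr:flat}
Let $(M,g)$ be complete, and let $W\subset E$ be a parallel subbundle which is either spacelike or a lightlike line bundle. Then $D$ is flat on $W$.
\end{proposition}

\begin{proposition}\label{pr:converse}
If $(M,g)$ has the form {\rm (WP1)} or {\rm (WP2)}, then $E$ has a non-zero parallel section.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}]
A non-zero parallel section spans an invariant line, so Proposition~\ref{pr:converse} gives sufficiency.

Conversely, let $U$ be a proper non-zero invariant subspace of $E|_x$. Then $U^\perp$ is invariant too. Since $h$ is Lorentzian, either $U\cap U^\perp$ is a lightlike line, or $E|_x=U\oplus U^\perp$ and one of the summands is spacelike. So there is an invariant lightlike line, or an invariant spacelike subspace of some dimension $k$ with $1\le k\le n$.

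Take any such subspace and let $W$ be the parallel subbundle it defines. By Proposition~\ref{pr:flat}, $W$ is flat. As $M$ is simply connected, every vector of $W|_x$ is fixed by $\mcH^{-1}$ and extends to a parallel section. In the lightlike case Lemma~\ref{le:split} gives (WP1). In the spacelike case Lemma~\ref{le:k}, applied to an orthonormal basis of $W|_x$, gives (WP2).
\end{proof}

\subsection{Proof of Proposition~\ref{pr:flat}}

\subsubsection{Case of a spacelike subbundle}

Put $V=W^\perp$. The splitting $E=V\oplus W$ is parallel, so the projection $P$ onto $W$ commutes with $D$. Let $\Omega(A,B):=K(A,B)|_W$. On tangent vectors, $\Omega$ is the curvature of $W$.

\begin{lemma}\label{le:kernel}
One has $\Omega(A,\cdot)=0$ for every $A\in V+\R\eta$.
\end{lemma}

\begin{proof}
For $A=\eta$ this holds by definition. Let $v,v'\in V$ and $w\in W$. Since each $K(A,B)$ preserves $V$, pair symmetry gives
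\[
h(K(v,w)A,B)=h(K(A,B)v,w)=0,
\]
so $K(v,w)=0$. The first Bianchi identity then gives
\[
K(v,v')w=-K(v',w)v-K(w,v)v'=0 .
\]
Thus $\Omega(v,\cdot)$ vanishes on both $W$ and $V$.
\end{proof}

Now set
\[
\sigma=P\eta,\qquad u=h(\sigma,\sigma)=h(\sigma,\eta)\ge0,\qquad Z=\frac{\sigma+u\eta}{1+u}.
\]
Then $h(Z,\eta)=0$, so $Z$ is a smooth vector field on $M$. Moreover $PZ=\sigma$, whence $h(Z,\sigma)=u$ and
\begin{equation}\label{eq:Z}
\n{Z}^2=\frac{u}{1+u},\qquad Z-\eta\in V .
\end{equation}
We differentiate $\Omega$ as an $\End(W)$-valued $2$-form on $M$, using $\nabla$ on $TM$ and $D$ on $W$.

\begin{lemma}\label{le:euler}
One has $D_Z\sigma=\sigma$ and $D_Z\Omega=-2\Omega$.
\end{lemma}

\begin{proof}
First, $D_Z\sigma=PD_Z\eta=PZ=\sigma$. Next, $Z-\eta$ is a section of the parallel bundle $V$, and hence so is
\[
D_X(Z-\eta)=\nabla_XZ-X+g(X,Z)\eta .
\]
Thus $Z$ and $\nabla_XZ-X$ both lie in $V+\R\eta$, and Lemma~\ref{le:kernel} yields
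\[
\Omega(\cdot,Z)=0,\qquad\Omega(\cdot,\nabla_XZ)=\Omega(\cdot,X).
\]
Differentiating the first identity and using the second, we find
\[
(D_X\Omega)(Y,Z)=-\Omega(Y,\nabla_XZ)=\Omega(X,Y).
\]
The second Bianchi identity for the bundle $W$ now reads
\[
(D_Z\Omega)(X,Y)=-(D_X\Omega)(Y,Z)+(D_Y\Omega)(X,Z)=-2\Omega(X,Y).\qedhere
\]
\end{proof}

Let $\n{\Omega}$ be the norm defined by $g$ and $h|_W$, which are both positive definite and parallel. Fix $x\in M$. Since $\n{Z}<1$ and $M$ is complete, the integral curve $\gamma$ of $-Z$ with $\gamma(0)=x$ exists for all $t\ge0$. By Lemma~\ref{le:euler},
\[
u(\gamma(t))=e^{-2t}u(x),\qquad \n{\Omega}^2(\gamma(t))=e^{4t}\n{\Omega}^2(x).
\]
The first equality and~\eqref{eq:Z} give $\n{\dot\gamma(t)}\le e^{-t}\sqrt{u(x)}$. So $\gamma$ stays in the closed ball of radius $\sqrt{u(x)}$ about $x$. This ball is compact by the Hopf--Rinow theorem, and $\n{\Omega}$ is bounded on it. The second equality then forces $\Omega|_x=0$.

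\subsubsection{Case of a lightlike line bundle}

Let $\ell$ span $W|_x$, and write $K(X,Y)\ell=\lambda\ell$. Then
\[
\lambda\,h(\ell,\eta)=h(K(X,Y)\ell,\eta)=-h(\ell,K(X,Y)\eta)=0 .
\]
Since $\eta^\perp=TM$ contains no lightlike vector, $h(\ell,\eta)\ne0$. Hence $\lambda=0$, and the proposition is proved.\qed

\subsection{Proof of Proposition~\ref{pr:converse}}

By~\eqref{eq:parallel} and~\eqref{eq:hess}, it suffices to find a function $f\not\equiv0$ on the base $N$ of the warped product such that
\[
\Hess^Nf=fg_N,\qquad\diff w(\nabla f)=wf .
\]
For (WP1), take $f=w=e^{-s}$. For (WP2), where $w=y_{k+1}$, take $f=y_1$. Its gradient on the hyperboloid is $\nabla f=\partial_{y_1}+y_1y$, where $y$ is the position vector. Taking the tangential part of its derivative gives $\nabla_X\nabla f=y_1X$, and its last coordinate gives $\diff w(\nabla f)=y_1y_{k+1}$. These are the two required identities.\qed

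\end{document}
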